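# Inverting flag kernels by a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kępa proved that if convolution with a flag kernel on the Heisenberg group is invertible on $L^2$, then its inverse is again convolution with a flag kernel. We give a short proof from the Euclidean Plancherel theorem, Sobolev's inequality and the product rule. The proof also gives the $L^2$-boundedness and composition theorems, and it works unchanged on every step-two group.

## 1. The theorem

Let $B:\mathbb R^d\times\mathbb R^d\to\mathbb R^p$ be bilinear, and let $G=\mathbb R^d\times\mathbb R^p$ with the product
$$(u,s)(v,t)=(u+v,\ s+t+B(u,v)).$$
The Heisenberg group $\mathbb H^n$, in the coordinates of [K], is the case $d=2n$, $p=1$, $B((x,y),(x',y'))=x\cdot y'$. Every connected, simply connected nilpotent Lie group of step two has this form.

A hat denotes the Euclidean Fourier transform, $\hat f(w)=\int f(v)e^{-iv\cdot w}dv$. As in [K, Definition 1], a tempered distribution $K$ on $G$ is a **flag kernel** if $\hat K(w,\lambda)$ is a bounded function, smooth for $\lambda\ne0$, such that
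$$|\partial_w^\alpha\partial_\lambda^\beta\hat K(w,\lambda)|\le C_{\alpha\beta}\,(|w|+|\lambda|^{1/2})^{-|\alpha|}\,|\lambda|^{-|\beta|}\qquad\text{for all }\alpha,\beta.\tag{1}$$
The normalization of the Fourier transform does not affect this class. For Schwartz functions $f$ put $\operatorname{Op}(K)f(x)=K\star f(x)=\int_G K(y)f(y^{-1}x)\,dy$.

**Theorem.** *The operators $\operatorname{Op}(K)$, with $K$ a flag kernel, are bounded on $L^2(G)$ and form an algebra closed under adjoints. If $\operatorname{Op}(K)$ is invertible on $L^2(G)$, then $\operatorname{Op}(K)^{-1}=\operatorname{Op}(L)$ for a flag kernel $L$.*

### Previous results

Boundedness and composition are due to Müller–Ricci–Stein [MRS] and Nagel–Ricci–Stein [NRS]. For general homogeneous groups see [G2, NRSW].

The inversion statement on $\mathbb H^n$ is the main theorem of Kępa [K, Theorem 3.3], whose proof is the only one I know. Starting from the theorems of [NRS], he extends the Schrödinger representations to flag kernels, using Głowacki's symbolic calculus [G1]. He shows that the resulting pseudodifferential operators are uniformly invertible and applies Beals's spectral invariance theorem [B] to each. A compactness argument and further inductions then control the dependence on $\lambda$. He suggests that a similar method could treat general step-two groups.

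One-parameter inversion theorems include those of Christ–Geller [CG] and Głowacki [G3]. Stokolosa proved inversion for product and flag kernels on direct products of graded groups, first by a priori estimates [S1] and then by tame algebra estimates [S2]. Her flags come from the direct factors. Her theorem therefore does not contain Kępa's, since the centre of $\mathbb H^n$ is not a direct factor.

### What is new

The proof below uses no representation theory, no symbolic calculus, no spectral invariance theorem and no earlier result on flag kernels. It has three steps.

1. Condition (1) says that $\hat K$ stays bounded under repeated application of finitely many vector fields.
2. In this description, the supremum norm can be replaced by the norm of the convolution operator. One elementary inequality, Lemma 1, gives both directions.
3. The vector fields obey a product rule for convolution. Applying them to the $m$-th term of a Neumann series therefore costs only a power of $m$.

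To my knowledge, the inversion statement for general step-two groups is also new.

Several ingredients have classical origins. The cases $\omega=0$ and $\omega'=0$ of Lemma 1 are forms of the Calderón–Vaillancourt inequality [CV] and of its converse [B, C]. Treating them as one statement is in the spirit of Rieffel [R]. Freezing a variable and applying Sobolev's inequality is a standard way to prove $L^2$ bounds. Summing a Neumann series in stronger norms is also standard; see [CGGP, S2]. Related product rules on step-two groups appear in [Be].

## 2. Changing the twist

We write distributional pairings as integrals. For a tempered distribution $k$ and a real bilinear form $\omega$ on $\mathbb R^d$, put
$$T^\omega_k\varphi(v)=\int k(u)\,e^{-i\omega(u,v)}\varphi(u+v)\,du,\qquad\varphi\in\mathcal S(\mathbb R^d).$$
Let $\|k\|_\omega\in[0,\infty]$ be the $L^2$ operator norm of $T_k^\omega$. For $\omega=0$, Plancherel's theorem gives $\|k\|_0=\|\hat k\|_\infty$. If $e_\xi(u)=e^{i\xi\cdot u}$, then $T^\omega_{e_\xi k}\varphi=e_{-\xi}T^\omega_k(e_\xi\varphi)$, so
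$$\|e_\xi k\|_\omega=\|k\|_\omega.\tag{2}$$

**Lemma 1.** *Let $\rho>0$, and suppose that $|\omega'(u,v)-\omega(u,v)|\le\rho^2|u||v|$ for all $u,v$. Then*
$$\|k\|_{\omega'}\le C_d\max_{|\gamma|\le3d}\|(\rho u)^\gamma k\|_\omega .$$

*Proof.* After dilating $\mathbb R^d$ by $\rho$, we may assume $\rho=1$. Let $A$ be the maximum on the right, which we may assume finite. Put $\theta=\omega'-\omega$ and $P(u)=(1+|u|^2)^d$. For $\varphi\in\mathcal S$ and $y\in\mathbb R^d$, define
$$k^y(u)=e^{-i\theta(u,y)}P(u)k(u),\qquad\varphi^y(z)=\frac{\varphi(z)}{P(z-y)},\qquad F(v,y)=T^\omega_{k^y}\varphi^y(v).$$
The function $F$ is smooth. At $y=v$ the two factors $P$ cancel, so
$$F(v,v)=T_k^{\omega'}\varphi(v).$$

Let $|\alpha|\le d$. Then $\partial_y^\alpha k^y$ is $k$ times a character times a polynomial of degree at most $3d$, with coefficients bounded in terms of $d$. By (2), $\|\partial_y^\alpha k^y\|_\omega\le CA$. Also $|\partial_y^\alpha\varphi^y|\le C|\varphi^y|$ pointwise. The product rule gives
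$$\|\partial_y^\alpha F(\cdot,y)\|_2\le CA\,\|\varphi^y\|_2 .$$
Sobolev's inequality in the variable $y$ gives
$$|F(v,v)|^2\le C\sum_{|\alpha|\le d}\int|\partial_y^\alpha F(v,y)|^2\,dy.$$
Integrating in $v$, we obtain
$$\|T_k^{\omega'}\varphi\|_2^2\le CA^2\int\|\varphi^y\|_2^2\,dy=CA^2\,\|1/P\|_2^2\,\|\varphi\|_2^2 .\qquad\square$$

## 3. Flag kernels and operator norms

The Fourier transform in the central variable turns a kernel on $G$ into a family of distributions on $\mathbb R^d$, indexed by $\lambda\in\mathbb R^p\setminus\{0\}$. We first fix a class of families in which we can compute freely.

### Families

A **family** $k=(k_\lambda)$ is a finite sum of distributional derivatives $\partial_u^\alpha g(u,\lambda)$, where every $\partial_\lambda^\beta g$ is continuous and decays faster than any power of $|u|$, locally uniformly in $\lambda\neq0$.

To pair $k_\lambda$ with a smooth function whose derivatives grow polynomially, move $\partial_u^\alpha$ onto that function. Inserting a cutoff shows that the result does not depend on the representation of $k$. The resulting integrals converge absolutely. This justifies the uses below of Fubini's theorem, integration by parts and differentiation under the integral sign. In particular, $\hat k(w,\lambda):=\widehat{k_\lambda}(w)$ is smooth for $\lambda\ne0$.

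Each flag kernel $K$ determines a family $k$ with $\hat k=\hat K$. Indeed, take $k=(1-\Delta_u)^dg$ with $\hat g=(1+|w|^2)^{-d}\hat K$. All derivatives of $\hat g$ are $O((1+|w|^2)^{-d})$, locally uniformly in $\lambda$, so $g$ has the required properties. We call $k$ a **flag family** and write $\operatorname{Op}(k)=\operatorname{Op}(K)$.

Put $\omega_\lambda=\lambda\cdot B$. Define twisted convolution and its involution by
$$\langle k_\lambda\times h_\lambda,\varphi\rangle=\iint k_\lambda(u)h_\lambda(v)\,e^{-i\omega_\lambda(u,v)}\varphi(u+v)\,du\,dv,\tag{3}$$
$$k^*_\lambda(u)=e^{-i\omega_\lambda(u,u)}\,\overline{k_\lambda(-u)}.$$
Both operations preserve the class of families. Derivatives falling on the exponentials produce only polynomial factors, which rapid decay absorbs, and a convolution of rapidly decreasing functions is rapidly decreasing. For the same reasons, $f\mapsto k_\lambda\times f$ preserves $\mathcal S(\mathbb R^d)$. The product has the Dirac mass $\delta$ as its unit. It is associative because $\omega(u,v)+\omega(u+v,z)=\omega(v,z)+\omega(u,v+z)$.

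The operator $f\mapsto k_\lambda\times f$ is the transpose of $T^{\omega_\lambda}_{k_\lambda}$, so its $L^2$ norm is $\|k_\lambda\|_{\omega_\lambda}$. Its integral kernel is $k_\lambda(z-v)e^{-i\omega_\lambda(z-v,v)}$, so its adjoint is $f\mapsto k^*_\lambda\times f$. Put
$$\|k\|=\sup_{\lambda\ne0}\|k_\lambda\|_{\omega_\lambda}.$$
For families of finite norm we then have
$$\|k\times h\|\le\|k\|\,\|h\|,\qquad\|k^*\|=\|k\|.\tag{4}$$

### The characterization

Call the following operators on families **letters**. Here $1\le j,l\le d$ and $1\le a,b\le p$.

- The *multiplication letters* multiply by $|\lambda|^{1/2}u_j$ or by $\lambda_a|\lambda|^{-1/2}u_j$.
- The *differential letters* are $k\mapsto\partial_{u_j}(u_lk)$ and $k\mapsto\lambda_a\partial_{\lambda_b}k$.

A **word** $W$ is a composition of $|W|\ge0$ letters. Put
$$[k]_N=\max_{|W|\le N}\|Wk\|.$$

**Lemma 2.** *A family $k$ is a flag family if and only if $[k]_N<\infty$ for all $N$. In that case (1) holds with $C_{\alpha\beta}=c_{\alpha\beta}\,[k]_{|\alpha|+|\beta|+3d}$, where $c_{\alpha\beta}$ does not depend on $k$.*

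*Proof.* Apply Lemma 1 to the forms $0$ and $\omega_\lambda$, in both orders, with $\rho$ a fixed multiple of $|\lambda|^{1/2}$. For every family $h$ this gives
$$\|h\|\le C\max_{|W|\le3d}\|\widehat{Wh}\|_\infty,\qquad\qquad\|\hat h\|_\infty\le C\,[h]_{3d}.\tag{5}$$

On the Fourier side the letters are, up to constant factors, the vector fields
$$|\lambda|^{1/2}\partial_{w_j},\qquad\lambda_a|\lambda|^{-1/2}\partial_{w_j},\qquad w_j\partial_{w_l},\qquad\lambda_a\partial_{\lambda_b}.$$
Each preserves the class of functions satisfying (1). So if $k$ is a flag family, every $\widehat{Wk}$ is bounded. The first inequality in (5) then gives $[k]_N<\infty$ for all $N$.

Conversely, for given $\alpha,\beta$, estimate (1) amounts to bounds for the functions
$$(w^{\alpha'}\partial_w^\alpha)(\lambda^{\beta'}\partial_\lambda^\beta)\hat k\quad\text{and}\quad(|\lambda|^{1/2}\partial_w)^\alpha(\lambda^{\beta'}\partial_\lambda^\beta)\hat k,\qquad|\alpha'|=|\alpha|,\quad|\beta'|=|\beta|.$$
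The operator $w^{\alpha'}\partial_w^\alpha$ is a product of $|\alpha|$ fields $w_j\partial_{w_l}$, up to lower-order operators of the same form. The same holds for $\lambda^{\beta'}\partial_\lambda^\beta$ and the fields $\lambda_a\partial_{\lambda_b}$. By induction, each function above is a fixed linear combination of the $\widehat{Wk}$ with $|W|\le|\alpha|+|\beta|$. Now use the second inequality in (5). $\square$

### Back to the group

For a function $f$ on $G$, write $f_\lambda(v)=\int f(v,t)e^{-it\cdot\lambda}dt$.

**Lemma 3.** *If $k$ is a flag family, then $(\operatorname{Op}(k)f)_\lambda=k_\lambda\times f_\lambda$ for almost every $\lambda$, and $\|\operatorname{Op}(k)\|=\|k\|<\infty$.*

*Proof.* Write $\omega_\lambda(u,v)=u\cdot\Omega_\lambda v$, and let $f\in\mathcal S(G)$. The convolution $K\star f$ is the integral, against $f(v,t)\,dv\,dt$, of the images of $K$ under the affine maps $(u,s)\mapsto(u,s)(v,t)$. Such an image has Fourier transform $e^{-i(v\cdot w+t\cdot\lambda)}\hat k(w+\Omega_\lambda v,\lambda)$, which is uniformly bounded. Hence
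$$\widehat{K\star f}(w,\lambda)=\int\hat k(w+\Omega_\lambda v,\lambda)\,e^{-iv\cdot w}f_\lambda(v)\,dv.\tag{6}$$
By (3) with $\varphi(z)=e^{-iz\cdot w}$, the right side is the Fourier transform of $k_\lambda\times f_\lambda$. Plancherel's theorem and Lemma 2 give $\|\operatorname{Op}(k)\|\le\|k\|<\infty$. The identity extends to $f\in L^2(G)$ by density.

For the reverse inequality, let $\varphi,\psi\in\mathcal S(\mathbb R^d)$ and $\chi\in C_c^\infty(\mathbb R^p\setminus\{0\})$ have $L^2$ norm one. Test $\operatorname{Op}(k)$ on the functions whose partial Fourier transforms are $\chi(\lambda)\varphi$ and $\chi(\lambda)\psi$. This gives
$$\Big|\int|\chi(\lambda)|^2\,(k_\lambda\times\varphi,\psi)_{L^2}\,d\lambda\Big|\le\|\operatorname{Op}(k)\|.$$
The inner product is continuous in $\lambda$. Shrinking the support of $\chi$ to an arbitrary point $\lambda\neq0$ shows that $\|k\|\le\|\operatorname{Op}(k)\|$. $\square$

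## 4. The product rule

**Lemma 4.** *For every letter $V$ and all families $k,h$,*
$$V(k\times h)=Vk\times h+k\times Vh+\sum_{M,M'}c_{MM'}\;Mk\times M'h,\tag{7}$$
$$V(k^*)=\pm(Vk)^*+\sum_{M,M'}c'_{MM'}\;(MM'k)^*.\tag{8}$$
*The sums run over pairs of multiplication letters, with constant coefficients depending only on $V$ and $B$. They are absent when $V$ is a multiplication letter.*

*Proof.* A multiplication letter multiplies by a real linear function of $u$. For such letters, (7) and (8), with the minus sign, are immediate from the definitions.

If $Vk=\partial_{u_j}(u_lk)$, put $X=u_l\partial_{u_j}+v_l\partial_{v_j}$ and integrate by parts in (3). If $V=\lambda_a\partial_{\lambda_b}$, put $X=V$ and differentiate (3). In both cases,
$$\langle V(k\times h)-Vk\times h-k\times Vh,\ \varphi\rangle=-i\iint k_\lambda(u)h_\lambda(v)\,\big(X\omega_\lambda(u,v)\big)\,e^{-i\omega_\lambda(u,v)}\varphi(u+v)\,du\,dv .$$
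The function $X\omega_\lambda(u,v)$ is trilinear in $(\lambda,u,v)$. It is therefore a linear combination of monomials of the form
$$\lambda_au_jv_l=(\lambda_a|\lambda|^{-1/2}u_j)\,(|\lambda|^{1/2}v_l).$$
This proves (7).

A differential letter commutes with the map $k(u)\mapsto\overline{k(-u)}$. When its derivative falls on $e^{-i\omega_\lambda(u,u)}$, it produces a linear combination of monomials $\lambda_au_ju_l$, which factor in the same way. This proves (8), with the plus sign. $\square$

## 5. Proof of the theorem

**The algebra.** Iterating Lemma 4 and using (4), we get
$$[k\times h]_N\le C_N[k]_N[h]_N,\qquad[k^*]_N\le C_N[k]_{2N}.$$
By Lemma 2, flag families are closed under the product and the involution. By Lemma 3, their operators are bounded and satisfy
$$\operatorname{Op}(k\times h)=\operatorname{Op}(k)\operatorname{Op}(h),\qquad\operatorname{Op}(k^*)=\operatorname{Op}(k)^*.$$
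This proves the first assertion.

**The inverse.** Let $T=\operatorname{Op}(k)$ be invertible. We may assume $\|T\|=1$. Then
$$0\le I-T^*T\le(1-\|T^{-1}\|^{-2})\,I.$$
By Lemma 3, the flag family $r=\delta-k^*\times k$ therefore satisfies $\|r\|\le q$ for some $q\in(0,1)$. Write $r^m$ for its $m$-th power under $\times$, with $r^0=\delta$.

Multiplication letters are derivations, so (7) and induction on $m$ give
$$\begin{aligned}V(h_1\times\dots\times h_m)={}&\sum_\mu h_1\times\dots\times Vh_\mu\times\dots\times h_m\\&+\sum_{\mu<\nu}\ \sum_{M,M'}c_{MM'}\;h_1\times\dots\times Mh_\mu\times\dots\times M'h_\nu\times\dots\times h_m .\end{aligned}$$
Thus one letter produces $O(m^2)$ terms. In each term at most two factors change, by one letter each.

Consequently, if $|W|\le N$, then $W(r^m)$ is a linear combination of products $W_1r\times\dots\times W_mr$, and the absolute values of the coefficients sum to at most $(Cm^2)^N$. In each product, every word $W_\mu$ has length at most $N$, and at most $2N$ of these words are nonempty. The remaining factors equal $r$ and have norm at most $q$. By (4),
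$$[r^m]_N\le(Cm^2)^N\,(1+[r]_N)^{2N}\,q^{\,m-2N}\qquad(m\ge1).$$

Hence $\sum_m[r^m]_N<\infty$ for every $N$. By Lemma 2, the functions $\widehat{r^m}$ satisfy (1) with constants that are summable in $m$. Their sum is therefore smooth for $\lambda\neq0$ and satisfies (1), so it equals $\hat\sigma$ for a flag family $\sigma$. The series converges uniformly, so we may pass to the limit in (6). This gives
$$\operatorname{Op}(\sigma)=\sum_{m\ge0}(I-T^*T)^m=(T^*T)^{-1}.$$
Finally,
$$T^{-1}=(T^*T)^{-1}T^*=\operatorname{Op}(\sigma\times k^*),$$
and $\sigma\times k^*$ is a flag family. The corresponding flag kernel is the required $L$. $\blacksquare$

## References

[B] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977), 45–57.

[Be] K. Bekała, *Leibniz's rule on two-step nilpotent Lie groups*, arXiv:1502.00498.

[C] H. O. Cordes, *On pseudodifferential operators and smoothness of special Lie-group representations*, Manuscripta Math. 28 (1979), 51–69.

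[CG] M. Christ and D. Geller, *Singular integral characterizations of Hardy spaces on homogeneous groups*, Duke Math. J. 51 (1984), 547–598.

[CGGP] M. Christ, D. Geller, P. Głowacki and L. Polin, *Pseudodifferential operators on groups with dilations*, Duke Math. J. 68 (1992), 31–65.

[CV] A. P. Calderón and R. Vaillancourt, *On the boundedness of pseudo-differential operators*, J. Math. Soc. Japan 23 (1971), 374–378.

[G1] P. Głowacki, *The Melin calculus for general homogeneous groups*, Ark. Mat. 45 (2007), 31–48.

[G2] P. Głowacki, *Composition and $L^2$-boundedness of flag kernels*, arXiv:1009.3343.

[G3] P. Głowacki, *The algebra of Calderón–Zygmund kernels on a homogeneous group is inverse-closed*, J. Anal. Math. 131 (2017).

[K] G. Kępa, *Invertibility in the flag kernels algebra on the Heisenberg group*, arXiv:1501.07372.

[MRS] D. Müller, F. Ricci and E. M. Stein, *Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I*, Invent. Math. 119 (1995), 199–233.

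[NRS] A. Nagel, F. Ricci and E. M. Stein, *Singular integrals with flag kernels and analysis on quadratic CR manifolds*, J. Funct. Anal. 181 (2001), 29–118.

[NRSW] A. Nagel, F. Ricci, E. M. Stein and S. Wainger, *Singular integrals with flag kernels on homogeneous groups, I*, arXiv:1108.0177.

[R] M. A. Rieffel, *Deformation quantization for actions of $\mathbb R^d$*, Mem. Amer. Math. Soc. 106 (1993), no. 506.

[S1] A. Stokolosa, *Inverses of product kernels and flag kernels on graded Lie groups*, arXiv:2305.00914.

[S2] A. Stokolosa, *Tame algebra estimates for product and flag kernels on graded Lie groups*, arXiv:2410.11346.
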